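\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\ida}{\mathfrak a}
\newcommand{\idb}{\mathfrak b}
\newcommand{\tf}{\mathrm{tf}}
\newcommand{\nd}{\mathrm{nd}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Image}{Im}

\begin{document}

\title[Shimada's theorem on conjugate varieties]
{A short proof of Shimada's theorem on non-homeomorphic conjugate varieties}
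\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Shimada's theorem on the intersection form of the
complement of middle-dimensional subvarieties, and remove its non-degeneracy
hypothesis. We also simplify the arithmetic by which it produces
non-homeomorphic conjugate varieties.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a complex quasi-projective variety and $\sigma:\C\to\C$ a field
embedding. Applying $\sigma$ to the coefficients of the equations of $X$ gives
a variety $X^\sigma$, called a \emph{conjugate} of $X$. All varieties carry the
classical topology.

Serre~\cite{Serre} discovered that $X$ and $X^\sigma$ need not be homeomorphic.
Shimada~\cite{Sh} obtained many examples from a theorem
\cite[Theorem~2.1]{Sh} that recovers the orthogonal complement of some
algebraic classes from the topology of an open variety. His proof, which goes
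back to~\cite{AZP}, performs surgery on cycles in general position and then
uses a tubular neighborhood of a singular subvariety. For surfaces, Arima and
Shimada~\cite[Proposition~3.1]{AS} recovered the same lattice by dividing by
the radical of the intersection form, and Degtyarev \cite[\S3.3]{D1},
\cite{D2} replaced the surgery by Poincar\'e--Lefschetz duality.

The main purpose of this note is to prove Shimada's theorem in two short
steps (Theorem~\ref{thm:main}). The first is Degtyarev's duality argument,
written with compact supports and in any dimension. The second is a single
excision. It replaces the study of a neighborhood of the boundary, and it
makes the non-degeneracy hypothesis unnecessary.

We then derive the consequences for conjugate varieties. They depend on a
theorem of Shimada~\cite{tss} and Sch\"utt~\cite{MS} on the genus of a
transcendental lattice. The proofs in \cite{MS} and \cite[\S4]{Sh} combine the
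reciprocity law of complex multiplication with the classification and the
product decompositions of singular abelian surfaces~\cite{SM}. In
\S\ref{sec:periods} we replace these by the irreducibility of the class
equation and a computation with $2\times2$ determinants. Statements of
\cite{Sh} are numbered as in its arXiv version.

\section{The topological invariant}

Homology and cohomology have integer coefficients unless indicated otherwise.
Let $M$ be an abelian group with an integral symmetric bilinear form. We write
$M^\tf$ for $M$ modulo torsion, $\rad M$ for the subgroup of elements
orthogonal to all of $M$, and $M^\nd:=M/\rad M$. The group $M^\nd$ is
torsion-free, and both quotients inherit the form. We write $M(k)$ for $M$
with the form multiplied by $k$.

For an oriented manifold $U$ of dimension $4n$, Shimada's invariant is
\[
B_U:=\bigl(H_{2n}(U)/J_\infty(U)\bigr)^\tf,\qquad
J_\infty(U):=\bigcap_K\Image\bigl(H_{2n}(U\setminus K)\to H_{2n}(U)\bigr),
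\]
the intersection being over all compact $K\subset U$. Taking for $K$ the
support of any given cycle shows that $J_\infty(U)\subseteq\rad H_{2n}(U)$.
Hence $B_U$ carries the intersection form.

Now let $X$ be a smooth complex projective variety of dimension $2n>0$, and
let $Y_1,\dots,Y_m$ be distinct irreducible closed subvarieties of dimension
$n$. Set $Y:=\bigcup Y_i$ and $U:=X\setminus Y$. Let
$\wt\Sigma\subseteq H_{2n}(X)$ be the subgroup generated by the $[Y_i]$, and
$\wt\Lambda\subseteq H_{2n}(X)$ its orthogonal complement. Set
$\Sigma:=\wt\Sigma^\tf$ and $\Lambda:=\wt\Lambda^\tf$.

\begin{theorem}\label{thm:main}
The inclusion of $U$ in $X$ induces an isometry $B_U\cong\Lambda^\nd$.
In particular, if $\Sigma$ is non-degenerate, then $B_U\cong\Lambda$.
\end{theorem}

The second assertion is \cite[Theorem~2.1]{Sh}. It follows from the first,
because the form on $H_{2n}(X,\Q)$ is non-degenerate, so that $\Lambda$ is
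non-degenerate whenever $\Sigma$ is.

\begin{proof}
The map $j_U:H_{2n}(U)\to H_{2n}(X)$ preserves intersection numbers.
Poincar\'e duality identifies it with the first arrow in the exact sequence
\[
H^{2n}_c(U)\longrightarrow H^{2n}(X)\longrightarrow H^{2n}(Y).
\]
Since $\Sing Y$ has real dimension at most $2n-2$, we have
$H^{2n}(Y)=H^{2n}_c(Y\setminus\Sing Y)=\Z^m$, with one coordinate for each
connected oriented manifold $Y_i\setminus\Sing Y$. The second arrow is thus
$x\mapsto(x\cdot[Y_i])_i$. Therefore $j_U$ has image $\wt\Lambda$, and it
induces an isometry $H_{2n}(U)^\nd\cong\Lambda^\nd$.

To see that $B_U=H_{2n}(U)^\nd$, it remains to show that each
$z\in\rad H_{2n}(U)$ has a non-zero multiple in $J_\infty(U)$. The class
$j_U(z)$ is orthogonal to $\wt\Lambda=\wt\Sigma^\perp$, so
$j_U(Nz)\in\wt\Sigma$ for some $N>0$. Let $K\subset U$ be compact. Then
$j_U(Nz)$ is represented by a cycle in $Y\subset X\setminus K$, and so it
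vanishes in
\[
H_{2n}(X,X\setminus K)=H_{2n}(U,U\setminus K)\qquad\text{(excision)}.
\]
Hence $Nz$ comes from $H_{2n}(U\setminus K)$. As $N$ does not depend on $K$,
we have $Nz\in J_\infty(U)$.
\end{proof}

\section{Transcendental lattices of conjugate varieties}

We keep the notation above and identify $H_{2n}(X)$ with $H^{2n}(X)$. Let
$S_X\subseteq H^{2n}(X)^\tf$ be generated by the classes of all
$n$-dimensional subvarieties. Its orthogonal complement $T_X$ is the
\emph{transcendental lattice}; we allow it to be degenerate. The \emph{index}
of a real quadratic form is the number of its positive squares minus the
number of its negative squares.

The varieties $X$ and $Y_i$ are defined over a finitely generated field, on
which any embedding $\sigma$ agrees with an automorphism of $\C$. So we may
assume $\sigma\in\Aut(\C)$. The following facts are standard.

\begin{proposition}\label{prop:conj}
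The map $[Z]\mapsto[Z^\sigma]$ is an isometry $S_X\cong S_{X^\sigma}$.
The forms $T_X$ and $T_{X^\sigma}$ have the same rank and the same index.
\end{proposition}

\begin{proof}
Conjugation is a bijection on subvarieties and preserves intersection numbers.
Algebraic de Rham cohomology gives a $\sigma$-linear isomorphism
$H^{2n}(X,\C)\to H^{2n}(X^\sigma,\C)$ taking $(2\pi i)^n[Z]$ to
$(2\pi i)^n[Z^\sigma]$; see \cite[\S1]{Del}. So conjugation also preserves the
integral relations among the classes $[Z]$, which proves the first assertion.
The Hodge numbers are invariant under conjugation, and they determine the
rank and the index of $H^{2n}(X,\R)$ \cite[Theorem~6.33]{V}. Finally, in a
non-degenerate real quadratic space, the ranks of a subspace and of its
orthogonal complement add up to the total rank, and likewise for the indices.
\end{proof}

\begin{theorem}\label{thm:conj}
Assume that the $[Y_i]$ span $S_X\otimes\Q$. If there is a homeomorphism
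$U\to U^\sigma$ of degree $\varepsilon=\pm1$, then
$T_{X^\sigma}\cong T_X(\varepsilon)$. If moreover $T_X$ has non-zero index,
then $\varepsilon=1$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:conj}, the $[Y_i^\sigma]$ span
$S_{X^\sigma}\otimes\Q$. Theorem~\ref{thm:main} therefore gives
\[
T_{X^\sigma}^\nd\cong B_{U^\sigma}\cong B_U(\varepsilon)\cong
T_X^\nd(\varepsilon).
\]
A form $T$ on a free $\Z$-module of finite rank is the orthogonal sum of
$T^\nd$ and a zero form. Since the ranks agree,
$T_{X^\sigma}\cong T_X(\varepsilon)$. Comparing indices gives the last
assertion.
\end{proof}

\begin{remark}
Theorem~3.4 of \cite{Sh} says that $U$ and $U^\sigma$ are not homeomorphic if
$T_X\not\cong T_{X^\sigma}$. Because $B_U$ changes sign with the orientation,
the argument there treats $U$ and $U^\sigma$ as oriented manifolds.
Theorem~\ref{thm:conj} proves the statement in that sense, without using the
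non-degeneracy of $S_X$. It also excludes homeomorphisms of degree $-1$ when
the index is non-zero, as it is in all the applications. We do not claim to
exclude them when the index is zero.
\end{remark}

\section{Periods of singular abelian and $K3$ surfaces}\label{sec:periods}

In this section $X$ is a \emph{singular} abelian or $K3$ surface, that is, one
of Picard number $4$ or $20$ respectively. Its conjugates are of the same
kind. The lattice $T_X$ is positive definite of rank $2$, and $T_X\otimes\C$
is spanned by a holomorphic $2$-form $\omega$ and by $\bar\omega$. Since
$(\omega,\omega)=0$, the map $x\mapsto(x,\omega)$ is a similarity from
$T_X\otimes\R$ onto $\C$. We use it to orient $T_X$. Two lattices lie in the
same \emph{genus} if they are isometric over $\R$ and over every $\Z_p$.

\begin{theorem}[Shimada \cite{tss}, Sch\"utt \cite{MS}]\label{thm:genus}
For every oriented lattice $T'$ in the genus of $T_X$, there is
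$\sigma\in\Aut(\C)$ such that $T_{X^\sigma}\cong T'$ as oriented lattices.
\end{theorem}

We quote two classical results.

\begin{theorem}[{Irreducibility of the class equation, \cite[Chapter~10]{L}}]
\label{thm:class}
Let $\OO$ be an order in an imaginary quadratic field $F\subset\C$. The
$j$-invariants of the curves $\C/\ida$, for $\ida$ an invertible fractional
$\OO$-ideal, are algebraic numbers, and they are all conjugate over $F$.
\end{theorem}

\begin{theorem}[Shioda--Inose \cite{SI}]\label{thm:SI}
For every singular $K3$ surface $X$, there are a singular abelian surface $A$,
with Kummer surface $Z$, and rational maps $X\dashrightarrow Z$ and
$A\dashrightarrow Z$ of degree $2$, such that $T_X(2)\cong T_Z\cong T_A(2)$.
\end{theorem}

Call two oriented plane lattices \emph{similar} if an orientation-preserving
similarity carries one onto the other. Similar lattices of equal determinant
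are isomorphic. As in \cite{SM} (see also \cite{DL}), we consider the periods
\[
\Pi_X:=\{(x,\omega)\mid x\in H^2(X)\}\subset\C.
\]
The unimodularity of $H^2(X)$ has two consequences.
\begin{itemize}
\item[(a)] \emph{$\Pi_X$ is similar to $T_X$.} Indeed, $H^2(X)$ projects
orthogonally onto the dual of the primitive sublattice $T_X$, and a quarter
turn followed by a dilation carries any plane lattice onto its dual.
\item[(b)] \emph{$\det T_{X^\sigma}=\det T_X$.} Indeed, $S_X$ is primitive by
the Lefschetz $(1,1)$-theorem, so $\det T_X=|\det S_X|$, and
Proposition~\ref{prop:conj} applies.
\end{itemize}

The next lemma is a version of Gauss's principal genus theorem. We give the
usual local proof, which needs no reduction to primitive forms.

\begin{lemma}\label{lem:gauss}
Let $F$ and $\OO$ be as in Theorem~\ref{thm:class}, and let $L\subset F$ be a
lattice with $\OO L=L$. Let $T$ and $T'$ be oriented lattices in the same
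genus, with $T$ similar to $L$. Then $T'$ is similar to $\ida^2L$ for some
invertible fractional $\OO$-ideal $\ida$.
\end{lemma}

\begin{proof}
Identify $T$ with $L$, so that $(x,x)=rx\bar x$ for some rational $r>0$. By the
Hasse--Minkowski theorem, $T'$ is isometric to a lattice $L'\subset F$ with
this form. Replacing $L'$ by its complex conjugate if necessary, we may assume
that the isometry preserves orientation.

Let a subscript $p$ denote $p$-adic completion. For each prime $p$ there is an
isometry $g_p$ of $F_p$ with $g_pL_p=L'_p$, and we take $g_p=1$ for almost all
$p$. If $v\in L_p$ minimizes the valuation of $(v,v)$, then $(v,v)$ divides
$2(x,v)$ for all $x\in L_p$, so the reflection in $v$ preserves $L_p$. We may
therefore assume $\det g_p=1$. Then $g_p$ is multiplication by an element of
norm $1$, which by Hilbert's Theorem~90 is
$s_p/\bar s_p=s_p^2/(s_p\bar s_p)$ with $s_p\in F_p^\times$. We take $s_p=1$
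for almost all $p$. The conditions $\ida_p=s_p\OO_p$ define an invertible
ideal $\ida$. Comparing completions gives $\ida^2L=cL'$, where
$c=\prod_p p^{v_p(s_p\bar s_p)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:genus}]
\emph{Abelian surfaces.} Write $X=\C^2/\Gamma$, in coordinates for which
$\Gamma$ contains $(1,0)$ and $(0,1)$, and take $\omega=dz_1\wedge dz_2$. Since
$H_2(X)=\bigwedge^2\Gamma$,
\begin{equation}\label{eq:det}
\Pi_X\text{ is generated by the numbers }\det(\gamma,\gamma'),\quad
\gamma,\gamma'\in\Gamma.
\end{equation}
In particular, $\Pi_X$ contains $1$ and both coordinates of every
$\gamma\in\Gamma$. By (a), $\Pi_X$ is similar to an integral lattice, so
$z+\bar z$ and $z\bar z$ are rational for all $z\in\Pi_X$. Hence $F:=\Q\Pi_X$
is an imaginary quadratic field, and $\Gamma$ is a lattice in $F^2$. Let $\OO$
be the order of all $a\in F$ with $a\Gamma\subseteq\Gamma$. Then
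$\OO\Pi_X=\Pi_X$.

By Lemma~\ref{lem:gauss}, there is an invertible ideal $\ida$ such that $T'$
is similar to $\ida^2\Pi_X$. By Theorem~\ref{thm:class}, there is
$\sigma\in\Aut(\C/F)$ with $(\C/\OO)^\sigma\cong\C/\ida$. We compute
$X^\sigma$ by Serre's tensor construction (compare \cite[II, \S2]{Sil}).
Choose a presentation
\[
\OO^k\xrightarrow{\;M\;}\OO^l\longrightarrow\Gamma\longrightarrow0.
\]
For any invertible ideal $\idb$, the matrix $M$ defines a morphism
$(\C/\idb)^k\to(\C/\idb)^l$. By right exactness of the tensor product, its
cokernel is the abelian surface
\[
\Gamma\otimes_\OO(\C/\idb)=\C^2/\idb\Gamma.
\]
For $\idb=\OO$ this is $X$. An endomorphism of an elliptic curve is determined
by the scalar by which it acts on the tangent line at the origin, and $\sigma$
fixes the entries of $M$. So $\sigma$ carries the morphism for $\idb=\OO$ to
the morphism for $\idb=\ida$. Taking cokernels, we obtain
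$X^\sigma\cong\C^2/\ida\Gamma$.

By \eqref{eq:det} and the bilinearity of the determinant, the period lattice
of this surface is $\ida^2\Pi_X$. Thus $T_{X^\sigma}$ is similar to $T'$ by
(a), and isomorphic to it by (b).

\emph{$K3$ surfaces.} Take $A$ and $Z$ as in Theorem~\ref{thm:SI}. Let $V$ be
$X$ or $A$, let $\sigma$ be arbitrary, and let
$\pi:V^\sigma\dashrightarrow Z^\sigma$ be the conjugate rational map. Make
$\pi$ a morphism by blowing up, which does not change the transcendental
lattice. By the projection formula, $\pi^*$ and $\pi_*$ preserve
transcendental classes. The map $\pi^*$ doubles the form and $\pi_*\pi^*=2$.
As both lattices have rank $2$, the map $\pi_*$ doubles the form as well. It
preserves orientation, since $(\pi_*x,\omega)=(x,\pi^*\omega)$. So $\pi_*$
embeds $T_{V^\sigma}(2)$ in $T_{Z^\sigma}$. By (b) and Theorem~\ref{thm:SI}
their determinants are equal, so the embedding is onto.

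Hence $T_{X^\sigma}\cong T_{A^\sigma}$ as oriented lattices for every
$\sigma$, a fact first proved in \cite[Proposition~6.4]{tss}. The theorem for
$X$ now follows from the theorem for $A$.
\end{proof}

\section{Applications}

We finish by recovering the applications in \cite[\S5]{Sh}. Lattices are now
unoriented.

\begin{corollary}\label{cor:open}
Let $X$ be a singular abelian or $K3$ surface, and let $D\subset X$ be a curve
whose components span $S_X\otimes\Q$. The conjugates of $X\setminus D$ have at
least as many homeomorphism types as there are isometry classes in the genus
of $T_X$.
\end{corollary}

\begin{proof}
Every class in the genus is some $T_{X^\sigma}$ by Theorem~\ref{thm:genus}.
These lattices are positive definite, so by Theorem~\ref{thm:conj} different
classes give non-homeomorphic surfaces $(X\setminus D)^\sigma$.
\end{proof}

A reduced plane sextic $C$ is \emph{maximizing} if its singularities are simple
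and their Milnor numbers add up to $19$. The minimal resolution $X_C$ of the
double plane branched along $C$ is then a singular $K3$ surface. Write $T[C]$
for its transcendental lattice.

\begin{corollary}\label{cor:sextic}
Let $C$ be a maximizing sextic, and let $T'\not\cong T[C]$ be a lattice in the
genus of $T[C]$. Then $C$ has a conjugate $C^\sigma$ with
$T[C^\sigma]\cong T'$, and the pairs $(\PP^2,C)$ and $(\PP^2,C^\sigma)$ are not
homeomorphic.
\end{corollary}

\begin{proof}
Theorem~\ref{thm:genus} provides $\sigma$. Let $D\subset X_C$ be the inverse
image of $C$. The $19$ exceptional curves and the pull-back of $C$ are
linearly independent, so the components of $D$ span $S_{X_C}\otimes\Q$. The
surface $X_C\setminus D$ is the unique double cover of $\PP^2\setminus C$ with
non-trivial monodromy along every meridian of $C$. A homeomorphism of the
pairs would therefore lift to a homeomorphism from $X_C\setminus D$ to its
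conjugate, contrary to Theorem~\ref{thm:conj}.
\end{proof}

\begin{remark}
Conjugate sextics have the same combinatorial type, so these curves form
arithmetic Zariski pairs in the sense of \cite{Sh}. The $34$ examples in
\cite[Theorem~5.5]{Sh} result from applying Corollary~\ref{cor:sextic} to a
computer enumeration of maximizing sextics by Yang's algorithm~\cite{Y}. We
have not repeated that enumeration.
\end{remark}

\end{document}
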